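\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\rec}{\mathsf{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Transformations of centroaffine polygons: complete integrability and completeness of the integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold, Fuchs, and Tabachnikov found a Lax presentation and a collection of integrals for the $c$-relation on centroaffine $n$-gons. We prove that this relation is completely integrable, for closed and for twisted polygons, with arbitrary non-zero side areas. For even $n$ their collection must be extended by one integral. Every level set with a smooth spectral curve is then a hyperelliptic Jacobian with $n$ translates of the theta divisor removed, and the relation acts by a translation. On closed polygons it preserves the cluster 2-form and is Liouville integrable. We also show that there are no further rational integrals, unless all side areas equal $\pm c$ or the polygons belong to one of three explicit families of closed hexagons. In these cases the $n$th iteration is the identity. In all other cases almost every real orbit is equidistributed on a finite union of tori.
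\end{abstract}

\tableofcontents

\section{Introduction}

This paper answers two questions about the transformations of polygons introduced by Arnold, Fuchs, and Tabachnikov \cite{AFT}: are they completely integrable, and what are all their integrals?

We recall the setting. The bracket denotes the determinant of two vectors in $\C^2$. A {\it twisted $n$-gon} ${\bf P}$ is a sequence of vectors $P_i$ such that $P_{i+n}={\mathcal M}P_i$ for some ${\mathcal M}\in SL(2,\C)$, the monodromy, and such that the {\it side areas} $s_i=[P_i,P_{i+1}]$ are non-zero. The polygon is {\it closed} if ${\mathcal M}$ is the identity. Given $c\ne0$, two polygons with the same monodromy are {\it $c$-related} if
\begin{equation}\label{eq:def}
[P_i,P_{i+1}]=[Q_i,Q_{i+1}],\quad [P_i,Q_i]=c\quad\text{for all }i.
\end{equation}
Modulo $SL(2,\C)$ this relation is symmetric and generically 2-2, and one iterates it by never going back. Its companion is the {\it recutting} $\rec=\rec_n\circ\cdots\circ\rec_1$, where $\rec_j$ moves the vertex $P_j$ so as to interchange $s_{j-1}$ and $s_j$.

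It is proved in \cite{AFT} that both transformations preserve the conjugacy class of a Lax transformation. This gives $\lfloor\frac{n+1}{2}\rfloor$ integrals, which satisfy two relations on closed polygons. The authors expect these to be the only relations. They leave aside the independence and completeness of the integrals, and they obtain an invariant symplectic form on the moduli space only for pentagons.

More is known about several related systems. The integrals of \cite{AFT} are those of the dressing chain, whose integrability for odd $n$ is due to Veselov and Shabat \cite{VS}; recutting goes back to Adler \cite{Ad}. Polygons with equal side areas project to the cross-ratio dynamics. That system was solved in theta functions in \cite{HMNP}. In \cite{AFIT} it was shown to be Liouville integrable on twisted polygons, and to act by translations of affine invariant manifolds on closed ones. Affolter, George, and Ramassamy \cite{AGR} identified the twisted cross-ratio dynamics, with arbitrary cross-ratios, with a cluster integrable system. Izosimov \cite{Iz} proved that Euclidean recutting is Liouville integrable on twisted polygons, and integrable in the non-Hamiltonian sense on closed ones. To our knowledge, these works do not cover closed centroaffine polygons with arbitrary side areas, and they do not decide whether further integrals exist.
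\medskip

Our results are as follows. They hold for twisted $n$-gons with $n\ge3$ and closed $n$-gons with $n\ge5$, with no genericity assumption on the side areas or on $c$. Closed triangles and quadrilaterals are treated in \cite{AFT}.

In Section \ref{sec:spaces} we write the transformations in coordinates and observe that, for even $n$, there is an integral missing from the list in \cite{AFT}. With it, one has $\lfloor n/2\rfloor+1$ integrals on twisted polygons and $\lfloor n/2\rfloor-1$ on closed ones.

Section \ref{sec:level} describes the level sets. By Theorem \ref{thm:level}, each level set with a smooth spectral curve is the complement of $n$ translates of the theta divisor in the Jacobian. In particular, the integrals are independent, and the expectation of \cite{AFT} about closed polygons is correct. Theorem \ref{thm:transl} identifies the $c$-relation and the recutting with explicit translations.

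In Section \ref{sec:form} we prove that, on closed polygons, these transformations preserve the cluster 2-form and are Liouville integrable (Theorem \ref{thm:Liou}).

Section \ref{sec:complete} contains the main result, Theorem \ref{thm:main}. It is a dichotomy: {\it either the $n$th iteration of the $c$-relation is the identity, or every rational integral is a function of the listed ones.} The first alternative occurs exactly when all $s_i=\pm c$, and for three families of closed hexagons. Theorem \ref{thm:real} is the real counterpart: in the second alternative, almost every orbit is equidistributed on a finite union of tori of the maximal possible dimension.

Section \ref{sec:small} deals with closed pentagons and hexagons, where the exceptional families arise.

The method of Section \ref{sec:level} is the classical spectral theory of periodic difference operators \cite{vMM,Mu}; see \cite{KV} for B\"acklund transformations as translations of Jacobians. Section \ref{sec:form} combines Penner's 2-form \cite{Pe,GSV} with the idea of spectrality of Kuznetsov and Sklyanin \cite{KS}. Section \ref{sec:complete} adapts the standard irreducibility argument for vanishing cycles (cf. \cite{De}) and uses a theorem of Andr\'e \cite{An}.

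We do not describe the level sets with singular spectral curves, nor the dynamics before factorization by $SL(2,\C)$.

\section{Spaces and maps}\label{sec:spaces}

\subsection{Spaces and coordinates}

Fix non-zero side areas ${\bf S}=(s_1,\ldots,s_n)$, with cyclic indices, and put
$$
b_i=\frac1{s_i^2},\qquad \sigma=\frac1{s_1\cdots s_n},\qquad t=\frac1{c^2},\qquad x_i=\frac{[P_{i-1},P_{i+1}]}{s_{i-1}s_i}.
$$
The vertices satisfy
\begin{equation}\label{eq:P}
\frac{P_{i+1}}{s_i}+\frac{P_{i-1}}{s_{i-1}}=x_iP_i .
\end{equation}
Hence $x_1,\ldots,x_n$ identify the moduli space $\cY$ of twisted polygons with side areas ${\bf S}$ with $\C^n$. Let $\cX\subset\cY$ be the subvariety of closed polygons.

\begin{lemma}\label{lm:irr}
If $n\ge5$, then $\cX$ is irreducible of dimension $n-3$.
\end{lemma}

\begin{proof}
Since $\cX$ is a fiber of a map $\C^n\to SL(2,\C)$, its components have dimension at least $n-3$. Put $w_j=[P_1,P_j]$. These numbers satisfy (\ref{eq:P}), and $w_2=s_1$, $w_n=-s_n$. A closed polygon is determined by $x_2,\ldots,x_{n-1}$, hence by $w_3,\ldots,w_{n-1}$ together with those $x_j$ for which $w_j=0$.

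The polygons with $w_3\cdots w_{n-1}\ne0$ form a torus $(\C^*)^{n-3}$. Suppose that a given set of $r\ge1$ of these variables vanish, and the others do not. If $w_j=0$, then $w_{j\pm1}$ are non-zero and have a prescribed ratio. As $n\ge5$, this is a non-trivial condition on the remaining $n-3-r$ variables. So such polygons form a set of dimension at most $(n-4-r)+r<n-3$, and the torus is dense.
\end{proof}

We treat the two spaces together. Let $\cZ=\cY$, $\e=0$, $n\ge3$, or $\cZ=\cX$, $\e=1$, $n\ge5$. Set
$$
m=\lfloor n/2\rfloor,\qquad g=\lfloor (n-1)/2\rfloor-\e\ge1,\qquad k=g-\e .
$$
Thus $k=0$ only for closed pentagons and hexagons.

\subsection{The Lax matrix}

Consider the recurrence
\begin{equation}\label{eq:psi}
\psi_{i+1}=x_i\psi_i+(z-b_{i-1})\psi_{i-1}
\end{equation}
and its monodromy matrix
$$
L(z)=L_n\cdots L_1,\qquad L_i=\begin{pmatrix}x_i&z-b_{i-1}\\1&0\end{pmatrix}.
$$
Put
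$$
T(z)=\operatorname{Tr}L(z),\qquad \Delta(z)=\det L(z)=\prod_i(b_i-z).
$$
The coefficients of $T$ are the integrals $F_j$ of \cite[Section 3.4]{AFT}. For $z=0$, the sequence $P_i/(s_0\cdots s_{i-1})$ solves (\ref{eq:psi}). Hence the polygon is closed if and only if $L(0)=\sigma E$, where $E$ is the unit matrix. In this case $\Delta'(0)=\sigma T'(0)$, so
\begin{equation}\label{eq:two}
T(0)=2\sigma,\qquad T'(0)=-\sigma\sum_i s_i^2 .
\end{equation}
These are the two relations of \cite[Section 3.5]{AFT} (the powers of the side areas are misprinted in the arXiv version).

Define continuants by $K_{i,j}=x_jK_{i,j-1}+(z-b_{j-1})K_{i,j-2}$, with $K_{i,i-1}=1$ and $K_{i,i-2}=0$. By induction,
$$
L=\begin{pmatrix}K_{1,n}&(z-b_0)K_{2,n}\\K_{1,n-1}&(z-b_0)K_{2,n-1}\end{pmatrix}.
$$
A continuant in $2r$ variables is monic of degree $r$ in $z$. A continuant $K_{i,j}$ in $2r+1$ variables has degree at most $r$, and its coefficient of $z^r$ is $x_i+x_{i+2}+\cdots+x_j$. Put $\xi=\xi'=1$ for odd $n$, and
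$$
\xi=x_1+x_3+\cdots+x_{n-1},\qquad \xi'=x_2+x_4+\cdots+x_n
$$
for even $n$. Then, on $\cZ$,
\begin{equation}\label{eq:UVW}
L=\frac T2E+z^\e\begin{pmatrix}V&W\\U&-V\end{pmatrix},
\end{equation}
where $U=\xi z^g+\ldots$, $W=\xi'z^{g+1}+\ldots$, and $\deg V\le g$.

Moreover, $T$ lies in the affine space $\cB$ of polynomials of degree at most $m$ that satisfy (\ref{eq:two}) if $\e=1$, and whose coefficient of $z^m$ is 2 if $n$ is even. The directions in $\cB$ are the polynomials $z^{2\e}R(z)$ with $\deg R\le k$, so $\dim\cB=k+1$. For every $T\in\cB$,
$$
f=\frac{T^2-4\Delta}{4z^{2\e}}=\ell z^{2g+1}+\ldots
$$
is a polynomial. Here $\ell=1$ for odd $n$, and $\ell$ is a non-constant affine function on $\cB$ for even $n$. For a polygon, $f=V^2+UW$ and $\ell=\xi\xi'$.

\subsection{The transformations in coordinates}

\begin{lemma}\label{lm:c}
The polygons that are $c$-related to ${\bf P}$ are given by $Q_i=c(P_{i+1}/s_i-\alpha_iP_i)$, where $\alpha_i$ is an $n$-periodic solution of
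\begin{equation}\label{eq:alpha}
\alpha_iu_{i+1}=b_i-t,\qquad u_i:=x_i-\alpha_i .
\end{equation}
The coordinates of ${\bf Q}$ are $x_i'=u_{i+1}+\alpha_{i-1}$, and $\psi_i'=\psi_{i+1}-\alpha_i\psi_i$ takes solutions of (\ref{eq:psi}) for ${\bf P}$ to those for ${\bf Q}$. The $c$-relation preserves $T$ and interchanges $\xi$ and $\xi'$.
\end{lemma}

\begin{proof}
The condition $[P_i,Q_i]=c$ gives the form of $Q_i$, and periodicity of $\alpha_i$ means that the monodromies agree. By (\ref{eq:P}), $Q_{i+1}=c(u_{i+1}P_{i+1}-P_i/s_i)$. Hence $[Q_i,Q_{i+1}]=c^2s_i(b_i-\alpha_iu_{i+1})$, which gives (\ref{eq:alpha}).

Next, $\psi_i'=u_i\psi_i+(z-b_{i-1})\psi_{i-1}$, and (\ref{eq:alpha}) yields
\begin{equation}\label{eq:Darb}
\psi'_{i+1}=u_{i+1}\psi_i'+(z-t)\psi_i,\qquad (z-b_{i-1})\psi'_{i-1}=(z-t)\psi_i-\alpha_{i-1}\psi_i' .
\end{equation}
Subtracting, we see that $\psi'$ solves (\ref{eq:psi}) with coefficients $u_{i+1}+\alpha_{i-1}$. The case $z=0$ shows that these are the coordinates of ${\bf Q}$. By (\ref{eq:Darb}), the map $\psi\mapsto\psi'$ is invertible for $z\ne t$. It commutes with the shift by $n$, so $T$ is preserved. The last claim follows by summing $x_i'$ over the indices of one parity.
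\end{proof}

Thus, for even $n$, the function $\xi+\xi'=x_1+\cdots+x_n$ is an integral. We shall see that it is independent of $T$.

The elementary recutting $\rec_j$, defined for $x_j\ne0$, is given by
$$
\frac{P_j'}{s_j}=\frac{P_j}{s_{j-1}}+\eta P_{j-1},\qquad \eta=\frac{b_j-b_{j-1}}{x_j}.
$$
It interchanges $b_{j-1}$ and $b_j$, replaces $x_{j\mp1}$ by $x_{j\mp1}\pm\eta$, and keeps the other $x_i$. Substitution in (\ref{eq:psi}) shows that solutions are transformed by
\begin{equation}\label{eq:recpsi}
\psi_i'=\psi_i+\eta\psi_{i-1}\ \text{ if } i\equiv j \bmod n,\qquad \psi_i'=\psi_i\ \text{ otherwise.}
\end{equation}
So $\rec_j$ preserves $T$, $\xi$, and $\xi'$.

\section{Level sets of the integrals}\label{sec:level}

\subsection{The spectral curve}

Let $\cB^\circ\subset\cB$ be the set where $\ell\ne0$ and $f$ has no multiple roots, and let $\cZ^\circ\subset \cZ$ be its preimage.

\begin{lemma}\label{lm:gen}
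1) The set $\cB^\circ$ is not empty.\\
2) Let $k\ge1$, $z_0\ne0$, and $w^2=4\Delta(z_0)$. There is $T\in\cB$ with $T(z_0)=w$ and $\ell\ne0$ such that all roots of $f$ other than $z_0$ are simple. The root $z_0$ is double if it is a multiple root of $\Delta$, and simple otherwise.
\end{lemma}

\begin{proof}
Put $r=z^{2\e}$ in the first case and $r=z^{2\e}(z-z_0)$ in the second. Choose $T_0$ with $\ell\ne0$ and, in the second case, with $T_0(z_0)=w$. This is possible since, for even $n$, adding $rz^{k-1}$ changes $\ell$. Consider $T=T_0+\kappa r$.

If $f$ has a multiple root where $r\Delta\ne0$, then $\kappa$ is a critical value of the algebraic function $(\pm2\sqrt\Delta-T_0)/r$. This excludes finitely many $\kappa$. At $0$ and at the points $b_i$ (other than $z_0$), the value of $f$ is a non-constant function of $\kappa$. Finally, $T'(z_0)$ is non-constant in $\kappa$. The first derivative of $T^2-4\Delta$ at $z_0$ is $2wT'-4\Delta'$, and if $w=0$, the second is $2T'^2-4\Delta''$. So a generic $\kappa$ will do.
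\end{proof}

For $T\in\cB^\circ$, let $\G$ be the smooth complete curve $y^2=f(z)$. It has genus $g$ and one point $\infty$ at infinity, where $z$ and $y$ have poles of orders 2 and $2g+1$. A bar denotes the involution $y\mapsto-y$. The function
$$
\mu=T/2+z^\e y
$$
satisfies $\mu^2-T\mu+\Delta=0$ and $\mu\bar\mu=\Delta$. Let $p_i$ be the point over $b_i$ where $\mu=0$. If $T(b_i)=0$, then $p_i$ is a branch point and $b_i$ is a simple root of $\Delta$, since $f$ has no multiple roots. In all cases,
\begin{equation}\label{eq:divmu}
\dv\mu=p_1+\cdots+p_n-n\infty .
\end{equation}

Let $J$ be the Jacobian of $\G$, and let $\Theta\subset J$ consist of the classes $[F-(g-1)\infty]$ with $F$ effective. Call an effective divisor of degree $g$ {\it admissible} if it contains neither $\infty$ nor a pair $p+\bar p$. We use Mumford's description of $J$ \cite[Chapter IIIa, \S\S1--2]{Mu}. The map $D\mapsto[D-g\infty]$ is an isomorphism from the admissible divisors to $J\setminus\Theta$, and $h^0(D)=1$ for such $D$. The admissible divisors are exactly the divisors $\{U=0,\ y=V\}$, where $\deg U=g$ and $U$ divides $f-V^2$. Here $U$ is unique up to a factor, and $V$ is unique modulo $U$.

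\subsection{Eigenvectors and divisors}

For ${\bf P}\in\cZ^\circ$, use (\ref{eq:UVW}) to define
$$
D_0=\{U=0,\ y=V\},\qquad a_0=\frac{y+V}{U}=\frac{W}{y-V}.
$$
Define $D_i$ and $a_i$ in the same way from $L^{(i)}=L_{i+n}\cdots L_{i+1}$. Put $\xi_i=\xi$ for even $i$ and $\xi_i=\xi'$ for odd $i$.

\begin{lemma}\label{lm:eig}
1) The divisor of poles of $a_i$ is $D_i+\infty$, and $a_i\sim y/(\xi_iz^g)$ at $\infty$.\\
2) Let $q\in\G$ lie over $z_0\ne0,\infty$. Then $(\alpha,1)^T$ is an eigenvector of $L^{(i)}(z_0)$ with eigenvalue $\mu(q)$ if and only if $a_i(q)=\alpha$.\\
3) One has $a_0\cdots a_{n-1}=\mu$ and
\begin{equation}\label{eq:a}
a_i=x_i+\frac{z-b_{i-1}}{a_{i-1}},\qquad \dv a_i=D_{i+1}+p_i-D_i-\infty .
\end{equation}
\end{lemma}

\begin{proof}
We may take $i=0$. The two formulas for $a_0$ show that its finite poles lie in $D_0$. At a point of $D_0$ with $y\ne0$, the numerator $y+V=2y$ does not vanish. At a point of $D_0$ with $y=0$, the root of $U$ is simple because $f$ has no multiple roots, and $a_0$ has a simple pole. The behavior at $\infty$ follows from the degrees of $U$ and $V$.

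The eigenvector equations are $U\alpha=y+V$ and $(y-V)\alpha=W$. If $q\notin D_0$, they are equivalent to $\alpha=a_0(q)$. If $q\in D_0$, they would give $U=V=W=0$ at $z_0$, hence a multiple root of $f$. This proves 2).

Since $L_iL^{(i-1)}=L^{(i)}L_i$, we have $L_i(a_{i-1},1)^T=a_{i-1}(a_i,1)^T$. This gives the first two formulas in 3). The second column of $L(b_0)$ vanishes, so $a_0(p_0)=0$ by 2). Hence $\dv a_0=F+p_0-D_0-\infty$, with $F$ effective of degree $g$. The poles of $a_1=x_1+(z-b_0)/a_0$ are then bounded by $F+\infty$. By 1), $F=D_1$.
\end{proof}

\subsection{Linearization}

Let $M_{T,\xi}\subset\cZ$ be the common level set of $T$ and $\xi$. Put
$$
e({\bf P})=[D_0-g\infty]\in J,\qquad \pi_i=\sum_{j=0}^{i-1}[p_j-\infty].
$$

\begin{theorem}\label{thm:level}
Let $T\in\cB^\circ$ and $\xi\ne0$, with $\xi=1$ for odd $n$. Then $e$ is an isomorphism
$$
M_{T,\xi}\longrightarrow J\setminus\bigcup_{i=0}^{n-1}(\Theta+\pi_i).
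$$
These isomorphisms identify $\cZ^\circ$ with an open subset of the family of Jacobians over the space of pairs $(T,\xi)$.
\end{theorem}

\begin{proof}
By (\ref{eq:a}), $[D_i-g\infty]=e-\pi_i$. So $e$ avoids the listed divisors and determines all $D_i$. Each $a_i$ is determined by its divisor and its asymptotics, and then (\ref{eq:a}) gives $x_i$. Hence $e$ is injective.

Conversely, let $e-\pi_i\notin\Theta$ for all $i$, and let $D_i$ be the corresponding admissible divisors. They are $n$-periodic by (\ref{eq:divmu}). Put $\xi'=\ell/\xi$. Let $a_i$ be the function with the divisor in (\ref{eq:a}) and with $a_i\sim y/(\xi_iz^g)$. Then $a_ia_{i-1}\sim z$ at $\infty$, and
$$
\dv\frac{z-b_{i-1}}{a_{i-1}}=\bar p_{i-1}+D_{i-1}-D_i-\infty .
$$
So the poles of $a_i-(z-b_{i-1})/a_{i-1}$ are bounded by $D_i$, and this function is a constant $x_i$. These constants define a twisted polygon.

The product $a_0\cdots a_{n-1}$ has the same divisor and leading term as $\mu$, so it equals $\mu$. Therefore $L(a_0,1)^T=\mu(a_0,1)^T$, and $\operatorname{Tr}L=\mu+\Delta/\mu=T$.

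By Riemann--Roch, $h^0(D_0+\infty)=2$. Hence $a_0=(y+V)/U$, where $(U,V)$ represents $D_0$ and $U=\xi z^g+\ldots$. Put $W=(f-V^2)/U$, a polynomial. Since $1$ and $y$ are independent over $\C(z)$, the eigenvector equation forces $L$ to have the form (\ref{eq:UVW}) with these $U,V,W$. In particular, $L(0)=\sigma E$ if $\e=1$. So the polygon lies in $M_{T,\xi}$ and is mapped to $e$.

Finally, $D_i$, and therefore $a_i$ and $x_i$, depend regularly on $(T,\xi,e)$. So both maps are morphisms.
\end{proof}

Together with Lemmas \ref{lm:irr} and \ref{lm:gen}, this has the following consequence.

\begin{corollary}
The set $\cZ^\circ$ is smooth and dense in $\cZ$. The map $(T,\xi)$ is a submersion on it, and its image contains all pairs in Theorem \ref{thm:level}. In particular, (\ref{eq:two}) are the only relations acquired by the integrals on closed polygons. The number of independent integrals is $m+1$ on $\cY$ and $m-1$ on $\cX$.
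\end{corollary}

\begin{theorem}\label{thm:transl}
Let ${\bf P}\in\cZ^\circ$.\\
1) For every $c\ne0$, the polygons that are $c$-related to ${\bf P}$ correspond to the points $q\in\G$ over $t$ that lie in none of the $D_i$. The relation acts by
$$
(T,\xi,e)\mapsto(T,\ell/\xi,\,e-\tau),\qquad \tau=[q-\infty].
$$
2) The map $\rec^{n-1}$ preserves ${\bf S}$, $T$, and $\xi$, and it translates $e$ by $n[p_0-\infty]$.
\end{theorem}

\begin{proof}
Equations (\ref{eq:alpha}) say that $L_i(t)(\alpha_{i-1},1)^T=\alpha_{i-1}(\alpha_i,1)^T$. So $(\alpha_i,1)^T$ is an eigenvector of $L^{(i)}(t)$ with eigenvalue $\prod_j\alpha_j$. This eigenvalue is $\mu(q)$ for a unique $q$ over $t$. By Lemma \ref{lm:eig}, $\alpha_i=a_i(q)$. Conversely, if all $a_i(q)$ are finite, they solve (\ref{eq:alpha}) by (\ref{eq:a}).

The solution $\psi_i=a_0\cdots a_{i-1}$ of (\ref{eq:psi}) satisfies $\psi_{i+n}=\mu\psi_i$, and so does $\psi'$ from Lemma \ref{lm:c}. By (\ref{eq:Darb}), the function $a_0'$ of the new polygon is
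$$
a_0'=\frac{\psi_1'}{\psi_0'}=u_1+\frac{z-t}{a_0-\alpha_0}.
$$
We have $\dv(a_0-\alpha_0)=q+F-D_0-\infty$, with $F$ effective of degree $g$. The poles of $a_0'$ are bounded by $F+\infty$, so $D_0'=F$. This proves 1).

By (\ref{eq:recpsi}), $\rec_j$ changes $a_i$ at most by a constant when $i\not\equiv j$, so it preserves these $D_i$. Thus $\rec_1,\ldots,\rec_{n-1}$ preserve $e$, while they move the area $s_0$ to position $n-1$ and $s_1$ to position 0. Then $\rec_n$ interchanges these two areas and keeps $D_{-1}$. By (\ref{eq:a}), it adds $[p_0-p_1]$ to $e$.

The new side areas, starting from position 0, are $(s_0,s_2,\ldots,s_{n-1},s_1)$. After $n-1$ steps they are restored, and the total translation is $\sum_{i=1}^{n-1}[p_0-p_i]=n[p_0-\infty]$ by (\ref{eq:divmu}).
\end{proof}

The point $\bar q$ gives the inverse map, so one iterates the relation by keeping $q$ fixed. This gives a porism: if one polygon in $M_{T,\xi}$ is periodic, then so are all whose orbits are defined, with the same period.

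\section{Closed polygons: the invariant 2-form}\label{sec:form}

For variable vectors $P,Q,R$, put $\langle PQ\rangle=d\log[P,Q]$ and
$$
\rho(P,Q,R)=\langle PQ\rangle\wedge\langle QR\rangle+\langle QR\rangle\wedge\langle RP\rangle+\langle RP\rangle\wedge\langle PQ\rangle .
$$
This form is skew-symmetric in $P,Q,R$, and for any fourth vector $O$,
\begin{equation}\label{eq:coc}
\rho(P,Q,R)=\rho(O,P,Q)+\rho(O,Q,R)+\rho(O,R,P).
\end{equation}
Indeed, the three terms of the Ptolemy--Pl\"ucker relation for $O,P,Q,R$ have zero sum. So their logarithmic differentials satisfy $\theta_1\wedge\theta_2+\theta_2\wedge\theta_3+\theta_3\wedge\theta_1=0$, which expands to (\ref{eq:coc}).

On $\cX^\circ$, normalize $P_1=(1,0)$ and $P_2=(0,s_1)$, and set
$$
\Omega=\sum_{i=1}^n\rho(O,P_i,P_{i+1}).
$$
By (\ref{eq:coc}), $\Omega$ does not depend on $O$, even if $O$ varies with the polygon. Since $O$ can be chosen not collinear with any vertex, $\Omega$ is a regular closed form. Again by (\ref{eq:coc}), it is the sum of $\rho$ over the triangles of any triangulation of the polygon. So it is the cluster form of \cite{Pe,GSV}, with the side areas frozen.

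Let $H_j$ be the coefficient of $z^{j+2}$ in $T$, for $j=0,\ldots,g-1$. These are coordinates on $\cB$. Let $\partial_0,\ldots,\partial_{g-1}$ be the vector fields tangent to the level sets that are constant on each Jacobian and dual to the differentials $z^jdz/y$.

\begin{theorem}\label{thm:Liou}
1) The form $\Omega$ is invariant under the elementary recuttings and under all $c$-relations.\\
2) One has $i_{\partial_j}\Omega=\frac12dH_j$.\\
3) For odd $n$, the form $\Omega$ is symplectic. For even $n$, it is symplectic on each hypersurface $\xi/\xi'={\rm const}$, and so defines a Poisson structure of corank one. In both cases the structure is invariant and $H_0,\ldots,H_{g-1}$ are in involution. Thus the transformations are Liouville integrable on $\cX^\circ$.
\end{theorem}

\begin{proof}
Under $\rec_j$ the form changes by $\rho(P_{j-1},P_j',P_{j+1})-\rho(P_{j-1},P_j,P_{j+1})$. Both terms vanish, because each triangle has two constant side areas.

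Now let $c$ vary. On the space of pairs $({\bf P},q)$ with $t=z(q)$ and $t\,\Delta(t)f(t)\ne0$, consider the map $\Phi({\bf P},q)={\bf Q}$ of Theorem \ref{thm:transl}. By (\ref{eq:coc}),
$$
\Phi^*\Omega-\Omega=\sum_i\bigl(\rho(P_i,Q_i,Q_{i+1})+\rho(P_i,Q_{i+1},P_{i+1})\bigr).
$$
Each of the two terms equals $\langle P_iQ_{i+1}\rangle\wedge d\log c$. One has $[P_i,Q_{i+1}]=cs_iu_{i+1}$, and $\prod_i u_i=\Delta(t)/\mu(q)$ by (\ref{eq:alpha}). Hence
\begin{equation}\label{eq:spec}
\Phi^*\Omega-\Omega=d\log\mu(q)\wedge d\log t .
\end{equation}
Fixing $t$, we obtain 1); the excluded values of $t$ follow by continuity.

Evaluate (\ref{eq:spec}) on the vector $\partial/\partial t$, with ${\bf P}$ fixed, and on a vector $\zeta$ tangent to $\cX^\circ$, with $t$ fixed. By Theorem \ref{thm:transl}, $\Phi_*(\partial/\partial t)=-y^{-1}\sum t^j\partial_j$. The equation $\mu^2-T\mu+\Delta=0$ gives
$$
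\zeta(\log\mu)=\frac{\zeta(T(t))}{2\mu-T(t)}=\frac{t}{2y}\sum_jt^j\zeta(H_j).
$$
Since $\Phi$ preserves $H_j$, we obtain
$$
\sum_jt^j\,\Omega(\partial_j,\Phi_*\zeta)=\frac12\sum_jt^j\,dH_j(\Phi_*\zeta).
$$
Every tangent vector at a given point ${\bf Q}$ has the form $\Phi_*\zeta$ for all but finitely many $t$. This proves 2).

Consider $\cX^\circ$ for odd $n$, or a hypersurface $\xi^2/\ell={\rm const}$ for even $n$. There the $dH_j$ are independent, and their common kernel is spanned by the $\partial_j$. By 2), a vector in the kernel of $\Omega$ is annihilated by all $dH_j$. So it is a combination of the $\partial_j$, and it vanishes by 2) again. The Hamiltonian fields of the $H_j$ are tangent to the level sets, so the $H_j$ commute. Finally, the $c$-relation inverts $\xi/\xi'$, and recutting preserves it. So both permute the hypersurfaces and preserve the Poisson structure.
\end{proof}

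For $n=5$ this recovers the area form of \cite[Section 5.3]{AFT}.

\begin{remark}
{\rm The proof also applies to twisted polygons; compare \cite{VS,AGR}. Restrict to a generic hypersurface $T(0)={\rm const}$, take for $O$ an eigenvector of the monodromy, and let $H_j$ be the coefficient of $z^{j+1}$. The eigenvalue is constant, so the forms $\langle OP_i\rangle$ are $n$-periodic and all sums telescope as before. One obtains the same statements for a rational form $\Omega$.}
\end{remark}

\section{Completeness of the integrals}\label{sec:complete}

\subsection{The dichotomy}

Call the pair $({\bf S},c)$ {\it exceptional} if
\begin{itemize}
\item[(E0)] $s_i^2=c^2$ for all $i$,
\end{itemize}
or if the polygons are closed hexagons whose side areas can be split into two triples with opposite products so that one of the following holds:
\begin{itemize}
\item[(E1)] in one of the triples, all squares equal $c^2$;
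\item[(E2)] the squares in the two triples are $(c^2,c^2,-c^2)$ and $(-c^2,-c^2,-c^2)$;
\item[(E3)] in each triple, the squares have sum $3c^2$ and product $c^6$.
\end{itemize}
The sides in a triple need not be consecutive. For real data, (E2) is impossible, and (E3) implies (E0) by the inequality of arithmetic and geometric means.

\begin{theorem}\label{thm:main}
1) If $({\bf S},c)$ is not exceptional, then every rational integral of the $c$-relation on $\cZ$ is a rational function of the coefficients of $T$ and, for even $n$, of $x_1+\cdots+x_n$. For $T$ outside a countable union of hypersurfaces, the multiples of $\tau$ are Zariski dense in $J$.\\
2) If $({\bf S},c)$ is exceptional, then the $n$th iteration of the $c$-relation is the identity on $\cZ^\circ$, wherever it is defined.\\
3) If $({\bf S},s_0)$ is not exceptional, then every rational integral of $\rec^{n-1}$ is a rational function of $T$ and $\xi$. Otherwise $\rec^{n-1}$ is the identity.
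\end{theorem}

The proof rests on two facts about the generic spectral curve, that is, the curve over the algebraic closure of $\C(\cB)$. Its Jacobian is simple, and $\tau$ has infinite order in the non-exceptional cases.

\subsection{The generic Jacobian is simple}

\begin{proposition}\label{prop:simple}
Let $k\ge1$. Then every subgroup of finite index in $\pi_1(\cB^\circ)$ acts irreducibly on $H_1(\G,\Q)$. Consequently, the generic Jacobian is simple, and the family has no fixed part over any finite cover.
\end{proposition}

\begin{proof}
Let $C$ be the curve $w^2=4\Delta(z)$, $z\Delta(z)\ne0$. It has two components if $\Delta$ is a square, and one otherwise. For generic $T$, the roots of $f$ correspond to the points of $C$ with $w=T(z)$. The {\it type} of a root is the component containing this point.

Since $k\ge1$, the values of $T$ at two distinct non-zero points can be prescribed independently. So the variety of triples consisting of $T$ and two distinct roots of given types is an open subset of an affine bundle over an irreducible base. Hence $\pi_1(\cB^\circ)$ acts transitively on ordered pairs of distinct roots of given types.

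We claim that there is $T_*$ with $\ell\ne0$ for which $f$ has one double root and no other multiple roots, and that, if $C$ is reducible, the two colliding roots have different types.

If $\Delta=\Pi^2$, apply Lemma \ref{lm:gen} to a root $z_0$ of $\Pi$. Both factors $T_*\pm2\Pi$ vanish at $z_0$, so the types differ.

If $C$ is irreducible, choose a generic $T_0$ and consider the plane $T=T_0+z^{2\e}(\kappa+\lambda z)$. Put $\varphi=(w-T_0)/z^{2\e}$ on $C$. The multiple roots of $f$ with $z\Delta\ne0$ are the points where
$$
\varphi'=\lambda,\qquad \varphi-\lambda z=\kappa .
$$
As $w$ is not a polynomial, $\varphi'$ is not constant. So, for generic $\lambda$, the first equation has a non-empty finite set of solutions, all simple. Their coordinates $z_j(\lambda)$ are non-constant, and the corresponding values $\kappa_j(\lambda)$ satisfy $\kappa_j'=-z_j$. If $\kappa_i\equiv\kappa_j$, then the two points have the same $z$ and the same $\varphi$, so they coincide. The curve $\kappa=\kappa_1(\lambda)$ is not a line, so its generic point avoids the lines on which $\ell f(0)\prod_i T(b_i)=0$. This point is the desired $T_*$.

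By the Picard--Lefschetz formula, a small loop about $T_*$ acts on $H_1(\G,\Q)$ by
$$
\gamma\mapsto\gamma+j(\gamma\cdot\delta)\delta,\qquad j\ne0,
$$
where the cycle $\delta$ covers a segment joining the colliding roots. Let ${\mathcal D}$ be the monodromy orbit of $\delta$.

The group $H_1(\G,{\mathbb F}_2)$ consists of the even subsets of the $2g+1$ roots, and the intersection form is the parity of the intersection of subsets. The elements of ${\mathcal D}$ reduce to pairs of roots. By transitivity, these pairs are the edges of a complete graph, or of a complete bipartite graph, on the set of all roots. This graph is connected and has at least three vertices. Hence ${\mathcal D}$ spans the homology modulo 2, and so over $\Q$. Moreover, any two elements of ${\mathcal D}$ are joined by a chain in ${\mathcal D}$ whose consecutive members have odd intersection.

Let $N\ne0$ be a subspace invariant under a subgroup of finite index. This subgroup contains a power of each of the above transformations. So $N$ contains every element of ${\mathcal D}$ that is not orthogonal to $N$. There is at least one such element, and the chains show that ${\mathcal D}\subset N$. Thus $N$ is the whole space.

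A non-zero proper abelian subvariety, or a fixed part, over a finite cover would contradict this irreducibility.
\end{proof}

If $k=0$, then $g=1$, and $J$ is simple as well.

\subsection{The order of the translation}

\begin{lemma}\label{lm:ram}
If $k\ge1$ and $\Delta(t)\ne0$, then $\tau$ has infinite order on the generic curve.
\end{lemma}

\begin{proof}
The pairs $(T,q)$, with $T\in\cB^\circ$ and $z(q)=t$, form an open subset of an affine bundle over the values $\mu(q)\in\C^*$. This set is irreducible. The points of a given finite order form an unramified cover of it. So, if $\tau$ has finite order generically, it has the same order everywhere. By Lemma \ref{lm:gen}, there is $T\in\cB^\circ$ with $f(t)=0$, and there $2\tau=0$. But $2\tau\ne0$ when $f(t)\ne0$, since $2q\sim2\infty$ only for branch points.
\end{proof}

\begin{lemma}\label{lm:unit}
Let $\Delta(t)=0$, and exclude closed hexagons. If $\tau$ has finite order on the generic curve, then {\rm(E0)} holds.
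\end{lemma}

\begin{proof}
We have $t=b_j$ for some $j$, and $\tau=\pm[p_j-\infty]$. Let $\phi\in\C(\cB)(z,\mu)$ have divisor $N(p_j-\infty)$ on the generic curve, with $N>0$. View $\phi$ as a rational function on
$$
Y=\{(T,z,\mu):\ \mu^2-T(z)\mu+\Delta(z)=0,\ z\mu\ne0\}.
$$
Solving for the coefficient of $z^{2\e}$ in $T$ identifies $Y$ with $(\C^*)^2\times\C^k$. Its coordinate ring is factorial, and its units are constant multiples of monomials in $z$ and $\mu$.

The function $\phi$ has no zeros or poles on the generic fiber of $Y\to\cB$. So each of its irreducible factors defines a component of the preimage of an irreducible hypersurface in $\cB$. If $\mu^2-T\mu+\Delta$ is irreducible for a general $T$ on this hypersurface, then this factor is, up to a unit, the equation of the hypersurface.

The polynomial $\mu^2-T\mu+\Delta$ is reducible exactly when
\begin{equation}\label{eq:red}
T=\Pi+\Pi',\qquad \Delta=\Pi\,\Pi'
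\end{equation}
for two polynomials $\Pi,\Pi'$. Comparing degrees and leading coefficients, we see that $n$ is even and that $\Pi,\Pi'$ are monic of degree $m$. There are finitely many such $T$. They can form a hypersurface only if $n$ is even and $\dim\cB=1$, which is the excluded case.

Hence $\phi=h(T)z^a\mu^b$. Over $z=0$, neither $\phi$ nor $\mu$ has zeros or poles, so $a=0$. By (\ref{eq:divmu}), all $p_i$ equal $p_j$, which is (E0).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lm:ram} and \ref{lm:unit}, together with Propositions \ref{prop:small1} and \ref{prop:small2} below, show that $\tau$ has infinite order in all non-exceptional cases. In the exceptional cases $n\tau=0$: for (E0) this is (\ref{eq:divmu}), and for hexagons it is part of the two propositions. Now Theorem \ref{thm:transl} gives 2).

Let $F$ be a rational integral in a non-exceptional case. Its restriction to the generic level set is a rational function on $J$, invariant under translation by $2\tau$. The translations preserving it form an infinite algebraic subgroup of the simple variety $J$, hence all of $J$. So $F$ is constant on the generic level set, and by Theorem \ref{thm:level} it is a rational function of $T$ and $\xi$. For even $n$, it is also invariant under $\xi\mapsto\ell/\xi$. So it is a rational function of $T$ and $\xi+\ell/\xi=x_1+\cdots+x_n$.

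If the coordinates of $T$ in $\cB$ are algebraically independent over $\Q({\bf S},c)$, then $J$ is simple and $\tau$ has infinite order, as on the generic curve. This gives the density statement.

Finally, for $c=s_0$ the translation in Theorem \ref{thm:transl}, 2) is $\pm n\tau$, and the same argument proves 3).
\end{proof}

\subsection{Real polygons}

Let ${\bf S}$ and $c$ be real. For real $T\in\cB^\circ$ and real $\xi$, the isomorphism of Theorem \ref{thm:level} commutes with complex conjugation. So the real polygons in $M_{T,\xi}$ form an open dense subset of $J(\R)$, which is a finite union of compact $g$-dimensional tori. By Theorem \ref{thm:transl}, real $c$-related polygons correspond to real points $q$. Thus the real dynamics takes place where $f(t)\ge0$, that is, $T(t)^2\ge4\Delta(t)$.

Zariski density does not imply density in a real torus. We use the following theorem of Andr\'e \cite[Theorem 3]{An}. Consider an abelian scheme over a smooth connected complex variety, with no fixed part over any finite cover, and a section whose multiples are Zariski dense. Then the coordinates of a logarithm of this section are algebraically independent over the field generated by the periods and the rational functions on the base.

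\begin{theorem}\label{thm:real}
Let $({\bf S},c)$ be real and not exceptional. For almost every real $T\in\cB^\circ$ with $f(t)>0$, the multiples of $2\tau$ are dense in the identity component of $J(\R)$. Consequently, in the domain $f(t)>0$, almost every orbit of the $c$-relation is equidistributed on a finite union of $g$-dimensional tori.
\end{theorem}

\begin{proof}
The point $2\tau$ is the sum of $\tau$ and its complex conjugate. Since $J(\C)$ is connected, it lies in the identity component of $J(\R)$. Over a small ball of real $T$, choose a basis $\gamma_1,\ldots,\gamma_g$ of the real period lattice, and write a logarithm of $2\tau$ as $\sum\beta_j\gamma_j$. The functions $\beta_j(T)$ are real analytic.

By the Kronecker--Weyl theorem, we need $1,\beta_1,\ldots,\beta_g$ to be linearly independent over $\Q$ for almost all $T$. Otherwise one non-trivial rational relation holds on a set of positive measure. Then it holds identically, and it persists in a complex neighborhood.

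If $g=1$, this says that $\tau$ has finite order, which is false. Let $g\ge2$. The vector $(\beta_j)$ is obtained from the logarithm by inverting a $g\times g$ matrix of periods. So we have a non-trivial linear relation, possibly inhomogeneous, between the coordinates of the logarithm over the field of periods. This contradicts Andr\'e's theorem, whose hypotheses hold by Proposition \ref{prop:simple} and Theorem \ref{thm:main}.

It remains to note that the orbits meeting the removed theta divisors form a set of measure zero.
\end{proof}

\section{Small-gons}\label{sec:small}

In this section the polygons are closed pentagons or hexagons, so that $\G$ is an elliptic curve. Write $T=T_0+\kappa z^2$. Then
\begin{equation}\label{eq:pencil}
f=f_0+\frac\kappa2T_0+\frac{\kappa^2}4z^2=\ell z^3+A z^2+\ldots,\qquad f(0)=f_0(0)+\sigma\kappa .
\end{equation}
For pentagons $\ell=1$. For hexagons we choose $T_0$ so that $\ell=\kappa$.

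\subsection{The case $c^2\ne s_i^2$}

\begin{proposition}\label{prop:small1}
Let $\Delta(t)\ne0$. Then $\tau$ has finite order on the generic curve if and only if $n=6$ and {\rm(E3)} holds. In this case $3\tau=0$.
\end{proposition}

\begin{proof}
We argue as in the Nagell--Lutz theorem. In the coordinates $(\ell z,\ell y)$ the curve has a Weierstrass equation over $\C[\kappa]$. The division polynomials have constant leading coefficients, so $\ell z$ is integral over $\C[\kappa]$ at every non-zero torsion point.

Let a torsion point have abscissa $z_1\in\C(\kappa)$, with $f(z_1)\ne0$. The abscissa $z_2$ of its double satisfies $\ell z_2=f'(z_1)^2/(4f(z_1))-A-2\ell z_1$. Hence
\begin{equation}\label{eq:NL}
f'(z_1)^2/f(z_1)\in\C[\kappa].
\end{equation}

Suppose that $q$ is a torsion point, and take $z_1=t$. Since $\Delta(t)\ne0$, the quadratic polynomial $f(t)$ in $\kappa$ has two distinct roots. So it divides $f'(t)$. Comparing the coefficients of $\kappa^2$ in (\ref{eq:pencil}) gives $f'(t)=2f(t)/t$. Thus the tangent line at $q$ is $y=y(q)z/t$, and
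\begin{equation}\label{eq:tan}
f(z)=\frac{f(t)}{t^2}z^2+\ell(z-t)^2(z-z_2),\qquad z_2=-\frac{f(0)}{\ell t^2},
\end{equation}
where $z_2$ is the abscissa of $2q$. It follows that
$$
f(z_2)=\frac{f(t)z_2^2}{t^2},\qquad f'(z_2)=\frac{2f(t)z_2}{t^2}+\ell(z_2-t)^2 .
$$
Apply (\ref{eq:NL}) to $z_2$. We find that $z_2=t$ at every value of $\kappa$ for which $\ell\ne0$ and $f(t)z_2=0$.

Since $t\ne0$, the linear function $f(0)$ of $\kappa$ can vanish only where $\ell$ does. Hence $n=6$ and $f(0)=\sigma\kappa$, so $z_2=-\sigma/t^2$ is constant. Taking a non-zero root of $f(t)$, we get $z_2=t$, that is, $\sigma=-t^3$.

Now compare (\ref{eq:pencil}) with (\ref{eq:tan}). We obtain $T_0/2=(z-t)^3+\lambda z^2$ and $f_0=\nu^2z^2$ for some constants $\lambda,\nu$. Therefore
\begin{equation}\label{eq:E3}
\Delta=\frac{T_0^2}4-z^2f_0=\bigl((z-t)^3+(\lambda+\nu)z^2\bigr)\bigl((z-t)^3+(\lambda-\nu)z^2\bigr).
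\end{equation}
The reciprocals of the roots of each factor have sum $3c^2$ and product $c^6$. Also $s_1\cdots s_6=-c^6$, so the two triples of side areas have opposite products. This is (E3).

Conversely, (E3) gives (\ref{eq:E3}) and $\sigma=-t^3$. The sum of the two factors lies in $\cB$, and we may take it for $T_0$. Then $f=\kappa(z-t)^3+f(t)z^2/t^2$. So $q$ is an inflection point, and $3\tau=0$.
\end{proof}

\subsection{Hexagons with $c^2=s_j^2$}

\begin{proposition}\label{prop:small2}
Let $n=6$ and $\Delta(t)=0$. Then $\tau$ has finite order on the generic curve if and only if {\rm(E0)}, {\rm(E1)}, or {\rm(E2)} holds. In these cases $6\tau=0$.
\end{proposition}

\begin{proof}
We continue the proof of Lemma \ref{lm:unit}. If no $T\in\cB$ has the form (\ref{eq:red}), that proof applies unchanged.

The sum of two monic cubic factors of $\Delta$ lies in $\cB$ if and only if $\Pi(0)=\Pi'(0)=\sigma$. This means that the corresponding triples of side areas have opposite products. For this sum, $f=(\Pi-\Pi')^2/(4z^2)$ has degree at most 2. So the sum is $T_0$, and the pair $\{\Pi,\Pi'\}$ is unique.

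Put $\chi=(\mu-\Pi)/z$ and $\chi'=(\mu-\Pi')/z$. These functions are regular on $\G\setminus\{\infty\}$, and $\chi\chi'=\kappa\mu$. Let $\Sigma$ and $\Sigma'$ be the sums of the points $p_i$ over the two triples. The zeros of $\chi$ contain $\Sigma$, and those of $\chi'$ contain $\Sigma'$. By (\ref{eq:divmu}),
$$
\dv\chi=\Sigma-3\infty,\qquad \dv\chi'=\Sigma'-3\infty .
$$

The only new irreducible factors of $\phi$ on $Y$ are $\chi$ and $\chi'$. Hence $\phi=h(\kappa)\chi^a\chi'^{a'}$; a power of $z$ is excluded as before. So $\tau$ has finite order if and only if
$$
Np=a\Sigma+a'\Sigma'
$$
as divisors, for some integers $N\ne0,a,a'$, where $p=p_j$.

If $\Sigma$ or $\Sigma'$ equals $3p$, we have (E1), and $3\tau=0$. Otherwise, let $\Sigma$ and $\Sigma'$ contain $r$ and $r'$ points different from $p$, counted with multiplicity, where $1\le r,r'\le3$. These two parts must cancel, so they are proportional and $ar+a'r'=0$. Since $N=3(a+a')\ne0$, we have $r\ne r'$. Thus $r$ and $r'$ are coprime, and both parts are multiples of a single point $p'$, lying over some $b\ne t$.

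The equality $\Pi(0)=\Pi'(0)$ becomes $(b/t)^{r-r'}=1$. Hence $\{r,r'\}=\{1,3\}$ and $b=-t$, which is (E2). Conversely, under (E2) we have $\Sigma=2p+p'$ and $\Sigma'=3p'$. So $6p=3\Sigma-\Sigma'$ and $6\tau=0$.
\end{proof}

\end{document}
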